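# The Azadkia–Chatterjee independence test for infinite dimensional data needs no degree condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Strenger proposed an independence test for a scalar response and a covariate in a metric space. They justified its normal critical values under the assumption that the maximal degree of the nearest neighbor graph is $o_P(n^{1/4})$, which can fail for functional data. We describe the null distribution of their statistic for arbitrary graphs and show that it need not be asymptotically normal. Nevertheless, at every level $\alpha\le 5\%$ the unmodified test keeps its level asymptotically, uniformly over all covariate distributions. At the level $10\%$ this is false. The proof rests on a Gaussian tail comparison, with constant one, for weighted sums of squared uniform variables. We also give a corrected estimator whose null limit is normal without any degree condition.

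## 1 Introduction

Let $Y$ be a real response with continuous distribution function $F$, let $X$ be a covariate, and put $G_X(t)=P(Y\ge t\mid X)$. The coefficient
$$T(X,Y)=6\int \operatorname{Var}(G_X(t))\,dF(t)$$
vanishes exactly under independence, and equals one exactly when $Y$ is a function of $X$. It was studied for scalar $X$ by Dette et al. (2013) and Chatterjee (2021). Azadkia and Chatterjee (2021) estimate it for multivariate $X$ from the nearest neighbor graph of the covariates.

The limit theory of this estimator depends on the maximal in-degree $L_n$ of the graph. In Euclidean space $L_n$ is bounded. This underlies the central limit theorems of Shi et al. (2024), Lin and Han (2022), Han and Huang (2022) and Gao et al. (2026). In general spaces, Deb et al. (2020) and Chen et al. (2026) impose degree bounds as hypotheses.

Hörmann and Strenger (2024), henceforth HS, showed that $L_n$ can grow polynomially for functional data. They proved asymptotic normality under independence, and consistency of the resulting test, when $L_n=o_P(n^{1/4})$. They verified this condition for independent scores and very rapidly decaying eigenvalues. In their data example $n=2117$ and one curve has in-degree $66$, whereas $n^{1/4}<7$.

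We remove the degree condition from the test. It cannot be removed from the central limit theorem, because a vertex of high degree (a *hub*) contributes a non-Gaussian term. These terms, however, are all skewed to the left, while the test rejects on the right. We prove that no configuration of hubs can make the upper tail heavier than the normal tail at or beyond the $95\%$ quantile.

Gaussian tail comparisons are known for weighted sums of signs (Bobkov et al., 2001) and of uniform variables (He et al., 2023), with constant factors larger than one. Székely and Bakirov (2003) studied extremal probabilities for Gaussian quadratic forms. To control the level of a test we need the factor one. Our reduction to equal weights adapts the use of Hölder's inequality by Haagerup (1981) and Ball (1986) to a Laplace inversion integral.

Section 2 introduces the test statistic, Section 3 states the results, and Section 4 contains the proofs.

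## 2 The estimator and the test statistic

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, with $n\ge4$. Let $N(i)$ be the index of the nearest neighbor of $X_i$, with ties broken at random, and let $\mathcal G_n$ be the resulting directed graph. Write
$$L_{i,n}=|\{j:N(j)=i\}|,\qquad L_n=\max_i L_{i,n},\qquad D_n=\sum_i(L_{i,n}-1)^2,\qquad f_n=|\{i:N(N(i))=i\}|.$$
With $F_n$ the empirical distribution function of the responses, the estimator is
$$\widehat T_n=6\widehat Q_n-2,\qquad \widehat Q_n=\frac1n\sum_{i=1}^n\min\{F_n(Y_i),F_n(Y_{N(i)})\}.$$
HS compute $W_n=n\operatorname{Var}(\widehat Q_n\mid\mathcal G_n)$ under independence. After collecting terms, their formula reads
$$W_n=\frac{n+1}{180n^3}\big[(4n-1)D_n+2n(n-3)+2(n-1)f_n\big].\tag{1}$$
Their test rejects independence if
$$\mathcal I_n:=\sqrt{n/(36W_n)}\;\widehat T_n>z_{1-\alpha},$$
where $z_{1-\alpha}$ is the standard normal quantile. We write $\phi$ for the standard normal density and $\bar\Phi$ for its tail.

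Continuity of $F$ is assumed throughout. The remaining continuity conditions of HS are needed only where we say so.

**Assumption 1.** $X$ takes values in a separable metric space, and the distance between two independent copies of $X$ has no atoms. For $F$-almost every $t$, the map $x\mapsto G_x(t)$ is continuous $P_X$-almost everywhere.

Under Assumption 1, HS (Theorem 1, Lemmas 1 and 3) show that $\widehat T_n\to T(X,Y)$ in probability, $X_{N(1)}\to X_1$ almost surely, and $P(N(1)=N(2))\to0$. Since $E\sum_iL_{i,n}^2=n+n(n-1)P(N(1)=N(2))$, this gives
$$\sum_iL_{i,n}^2=o_P(n^2).\tag{2}$$

## 3 Main results

Let $Z$ be standard normal. Independently of $Z$, let $\eta_1,\eta_2,\dots$ be independent copies of
$$\eta=\tfrac{\sqrt5}{2}(1-3U^2),\qquad U\text{ uniform on }[0,1].$$
Then $E\eta=0$, $E\eta^2=1$ and $E\eta^3=-2\sqrt5/7$. For finitely many weights $c_i\ge0$ with $\sum_{i\ge1}c_i^2\le1$, define
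$$S_c=c_0Z+\sum_{i\ge1}c_i\eta_i,\qquad c_0=\Big(1-\sum_{i\ge1}c_i^2\Big)^{1/2}.$$
Our first result says that these laws describe $\mathcal I_n$ under independence, whatever the graph. We write $d_W$ for the Wasserstein distance of order one and $C$ for absolute constants.

**Theorem 1.** *Let $X$ and $Y$ be independent, and put*
$$s_n^2=\frac{D_n}{45}+\frac{n+f_n}{90},\qquad c_i=\frac{(L_{i,n}-1)_+}{\sqrt{45}\,s_n}.$$
*Conditionally on $\mathcal G_n$, we have $d_W(\mathcal I_n,S_c)\le Cn^{-1/26}$.*

The exponent is not optimized. What matters is that the bound does not depend on the graph.

**Corollary 1.** *Under independence, $\mathcal I_n$ converges in distribution to $N(0,1)$ if and only if $L_n^2/\sum_iL_{i,n}^2\to0$ in probability. In particular, $L_n=o_P(n^{1/2})$ suffices.*

Section 4.3 exhibits a random curve with the covariance of Brownian motion for which $L_n$ has order $n^{1/2}$ and normality fails. Corollary 1 is a Lindeberg condition of a familiar kind; see Zhu and Chen (2021) for related sufficient conditions for edge-count statistics. The following inequality is what allows us to dispense with it.

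**Theorem 2.** *For all weights $c$ as above and all $z\ge1.6444$,*
$$P(S_c>z)\le\bar\Phi(z).$$

Since $z_{0.95}=1.64485\ldots$, this leads to our main result.

**Theorem 3.**

1. *There is a universal sequence $\varepsilon_n\to0$ such that, whenever $X$ and $Y$ are independent and $\alpha\le0.05$,*
$$P(\mathcal I_n>z_{1-\alpha}\mid\mathcal G_n)\le\alpha+\varepsilon_n .$$
2. *If Assumption 1 holds and $X$ and $Y$ are dependent, then $\mathcal I_n\to\infty$ in probability.*
3. *There are independent $X\in L^2([0,1])$ and $Y$ satisfying Assumption 1 such that $\lim_nP(\mathcal I_n>z_{1-\alpha})>\alpha$ for every $\alpha\in[0.092,0.5]$.*

Part 1 makes no assumption on $X$, whose law may even change with $n$. By Corollary 1, the bound $\alpha$ is attained in the limit when there are no dominant hubs.

**Remark.** We do not settle the levels between $0.05$ and $0.092$. The example in part 3 has three equal hubs, and it ceases to be a counterexample at $\alpha\approx0.0917$. We conjecture that this is the exact threshold.

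If one is willing to change the estimator, every level becomes available. Let $h(u)=u-u^2/2-1/3$ and
$$\widehat T_n^\circ=\widehat T_n-\frac6n\sum_{i=1}^n(L_{i,n}-1)\,h(F_n(Y_i)).$$
The correction removes the part of the statistic that is driven by the degrees. Chen et al. (2018) use the same idea in their weighted edge-count test.

**Theorem 4.** *Under Assumption 1, $\widehat T^\circ_n\to T(X,Y)$ in probability. If moreover $X$ and $Y$ are independent, then*
$$\frac{n\,\widehat T_n^\circ}{\sqrt{2(n+f_n)/5}}\ \xrightarrow{d}\ N(0,1).$$

## 4 Proofs

### 4.1 Proof of Theorem 1 and Corollary 1

Assume independence, condition on $\mathcal G_n$, and write $L_i=L_{i,n}$. The variables $U_i=F(Y_i)$ are independent and uniform. The Hoeffding decomposition of the minimum is
$$\min(u,v)=\tfrac13+h(u)+h(v)+g(u,v).$$
Here $g$ is bounded and centered in each argument, $Eg(U_1,U_2)^2=1/90$, and $\sqrt{45}\,h(U_1)$ has the law of $\eta$. Put
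$$\Xi=\sum_i(L_i-1)h(U_i)+\sum_ig(U_i,U_{N(i)}).$$
By orthogonality, $\operatorname{Var}\Xi=s_n^2$. Since $\sum_iL_i^2=D_n+n$ and $f_n\le n$,
$$\frac n2\le\frac12\sum_iL_i^2\le45s_n^2\le\sum_iL_i^2.\tag{3}$$

**Lemma 1.** *We have $\|n(\widehat Q_n-\frac13)-\Xi\|_2\le Cs_nn^{-1/2}$ and $\|\mathcal I_n-\Xi/s_n\|_2\le Cn^{-1/2}$.*

*Proof.* Let $R$ be the vector of ranks. We can write $\Xi=\sum_i\{\min(U_i,U_{N(i)})-\frac13-2h(U_i)\}$, and the order statistics are independent of $R$. Hence
$$E[\Xi\mid R]=\frac{n^2}{n+1}\Big(\widehat Q_n-\frac{n+1}{3n}\Big).$$
The bracket in (1) equals $180ns_n^2-(D_n+6n+2f_n)$, which lies between $180(n-3)s_n^2$ and $180ns_n^2$. Therefore $nW_n/s_n^2=1+O(1/n)$ and $\operatorname{Var}E[\Xi\mid R]\ge\frac{n-3}{n+1}s_n^2$. It follows that $\|\Xi-E[\Xi\mid R]\|_2^2\le4s_n^2/(n+1)$. Together with (3), this gives both claims. ∎

Let $K=n^{1/13}$, $\mathcal H=\{i:L_i>K\}$ and $\mathcal F=\sigma(U_i:i\in\mathcal H)$.

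**Lemma 2.** *Let either $a_i=L_i-1$ for all $i$, or $a_i=0$ for all $i$. Put*
$$\Xi'=\sum_{i\notin\mathcal H}a_ih(U_i)+\sum_ig(U_i,U_{N(i)}),\qquad A=1+\max_{i\notin\mathcal H}|a_i|.$$
*Then*
$$E\,d_W\big(\mathcal L(\Xi'\mid\mathcal F),N(0,\operatorname{Var}\Xi')\big)\le Cn^{6/13}+CA^{1/2}\Big(\sum_iL_i^2\Big)^{1/4}.$$

*Proof.* As $|\mathcal H|\le n/K$, the terms $g(U_i,U_{N(i)})$ with $i\in\mathcal H$ have total $L^2$ norm at most $Cn^{6/13}$. We discard them and are left with
$$\sum_{i\notin\mathcal H}\xi_i,\qquad \xi_i=a_ih(U_i)+g(U_i,U_{N(i)}).$$
Given $\mathcal F$, the $\xi_i$ are centered and bounded by $CK$, with dependency neighborhoods of size at most $d=2K+2$. Let $v^2$ be the conditional variance of their sum.

By Ross (2011, Theorem 3.6), the conditional distance of the sum from $N(0,v^2)$ is at most
$$\frac{d^2}{v^2}\sum_iE[|\xi_i|^3\mid\mathcal F]+\frac{Cd^{3/2}}{v}\Big(\sum_iE[\xi_i^4\mid\mathcal F]\Big)^{1/2}.$$
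It is also at most $2v$. The smaller of the two bounds is at most $C(K^5n)^{1/3}=Cn^{6/13}$.

By orthogonality, $v^2$ is a constant plus $\sum_{j\in\mathcal H}\omega_j(U_j)$, where $|\omega_j|\le CAL_j$. Thus
$$E|v-(Ev^2)^{1/2}|\le(\operatorname{Var}v^2)^{1/4}\le CA^{1/2}\Big(\sum_iL_i^2\Big)^{1/4}.$$
Finally, $(Ev^2)^{1/2}$ differs from $(\operatorname{Var}\Xi')^{1/2}$ by at most the norm of the discarded terms. ∎

*Proof of Theorem 1.* Take $a_i=L_i-1$. Then $\Xi/s_n-\Xi'/s_n$ is $\mathcal F$-measurable and has the law of $\sum_{i\in\mathcal H}c_i\eta_i$. By Lemmas 1 and 2 and (3), $\mathcal I_n$ is within distance $Cn^{-1/26}$ of
$$\sum_{i\in\mathcal H}c_i\eta_i+\Big(1-\sum_{i\in\mathcal H}c_i^2\Big)^{1/2}Z.$$
By the Wasserstein bound for sums of independent variables, this is within distance $C\max_{i\notin\mathcal H}c_i\le CKn^{-1/2}$ of $S_c$. ∎

*Proof of Corollary 1.* By (3), the condition is equivalent to $\max_{i\ge1}c_i\to0$ in probability. It is sufficient because $d_W(S_c,Z)\le C\max_{i\ge1} c_i$.

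Conversely, suppose that $\mathcal I_n$ is asymptotically standard normal. Then so is $S_c$, with its random weights. Its fourth moments are bounded, so $ES_c^3=E\eta^3\cdot E\sum_{i\ge1}c_i^3\to0$. The weights are nonnegative, so their maximum tends to zero in probability. ∎

### 4.2 Proof of Theorem 2

Approximating $Z$ by normalized sums of copies of $\eta$ and using the portmanteau theorem, we may assume that
$$S=\sum_{j=1}^\nu c_j\eta_j,\qquad c_j>0,\qquad \sum_jc_j^2=1.$$
Put $\gamma=\sum_jc_j^3$. We bound an inversion integral for the tail when $\gamma$ is not small, and we bound the density when it is. The argument uses finitely many numerical values of explicit functions and elementary integrals, which are displayed where they are needed.

Let $V=U^2$ and $\kappa^2=\operatorname{Var}V=4/45$, so that $\eta=(\frac13-V)/\kappa$. For complex $s$ and $\lambda\ge0$, define
$$\Lambda(s)=Ee^{-sV},\qquad M(s)=e^{s/3}\Lambda(s),\qquad k(\lambda)=\log M(\lambda),\qquad\varphi_\lambda(t)=\frac{M(\lambda+it)}{M(\lambda)}.$$
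Let $V_\lambda$ have density proportional to $v^{-1/2}e^{-\lambda v}$ on $(0,1)$. Its variance is $\sigma^2=\sigma^2(\lambda)=k''(\lambda)$. If $\Delta$ is the difference of two independent copies of $V_\lambda$, then $|\varphi_\lambda(t)|^2=E\cos t\Delta$.

Integration by parts gives $2\lambda\Lambda'+\Lambda=e^{-\lambda}$. Numerical values of $k$ and $\sigma^2$ are obtained from
$$\Lambda(\lambda)=\tfrac12\sqrt{\pi/\lambda}\,\operatorname{erf}\sqrt\lambda,\qquad 2\lambda^2\sigma^2=1-b_\lambda\Big(\lambda+\frac{1+b_\lambda}2\Big),\qquad b_\lambda=\frac{e^{-\lambda}}{\Lambda(\lambda)}.$$

**Lemma 3.** *The function $\sigma^2$ is nonincreasing, and $E\Delta^4\le\frac{16}{33}E\Delta^2$. For $0\le\lambda\le3$,*
$$\sigma^2\ge\kappa^2\big(1-\tfrac29\lambda\big),\qquad k(\lambda)\le\kappa^2\lambda^2\big(\tfrac12-\delta(\lambda)\big),$$
*where $\delta(\lambda)=\frac2{63}\lambda+\frac1{315}\lambda^2-\frac1{1250}\lambda^3\ge\frac2{63}\lambda$.*

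*Proof.* Since $V_\lambda$ has a decreasing density, it has the law of $UW$ for some $W\ge0$ independent of $U$. Its third central moment, which equals $-(\sigma^2)'$, is then $\frac14E[W(W-EW)^2]\ge0$.

The density of $|\Delta|$ at $x$ is proportional to
$$\sqrt{1-x}\int_0^1y^{-1/2}\big(y+x(1-y)\big)^{-1/2}e^{-\lambda(2y+x(1-2y))}\,dy.$$
The integral decreases in $x$. Indeed, its second factor does. Differentiating the exponential produces $-\lambda(1-2y)$ times a decreasing function of $y$, which has a nonpositive integral. Hence
$$\frac{E\Delta^4}{E\Delta^2}\le\frac{\int_0^1x^4\sqrt{1-x}\,dx}{\int_0^1x^2\sqrt{1-x}\,dx}=\frac{16}{33}.$$

Put $y(\lambda)=\sigma^2/\kappa^2$. As $E\Delta^4=2(\sigma^2)''+12\sigma^4$, we obtain $y''\le\frac{16}{33}y-\frac8{15}y^2\le0.111$. The values of $y$ at $\lambda=0.5,1,\dots,3$ are, rounded down,
$$0.8971,\quad0.7863,\quad0.6767,\quad0.5748,\quad0.4841,\quad0.4060.\tag{4}$$
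So $y-1+\frac29\lambda$ vanishes at $0$ and exceeds $0.008$ at these six points. On $[0,0.5]$ we have $y\ge0.897$, and thus $y''\le0.006$. Comparison with the chord on each interval of length $0.5$ proves the lower bound for $\sigma^2$.

Write $k'(\lambda)=\kappa^2\lambda q(\lambda)$. The equation $2\lambda\Lambda''+(3+2\lambda)\Lambda'+\Lambda=0$ becomes
$$\mathcal Rq:=\lambda q'+\tfrac52(q-1)+\tfrac13\lambda q+\kappa^2\lambda^2q^2=0.$$
For $\bar q=1-\frac2{21}\lambda-\frac4{315}\lambda^2+\frac1{250}\lambda^3$, expansion gives
$$10^6\,\mathcal R\bar q\ge\lambda^3(835-118\lambda)+\lambda^5(926-54\lambda-10\lambda^2)\ge0\qquad(0\le\lambda\le3).$$
Now $\mathcal R\bar q=\lambda(\bar q-q)'+a(\lambda)(\bar q-q)$ with a continuous function $a\ge5/2$. An integrating factor shows that $q\le\bar q$. Integrating $k'\le\kappa^2\lambda\bar q$ gives the bound for $k$. ∎

**Lemma 4.** *Let $\epsilon(\lambda)=1-\operatorname{erf}^2\sqrt\lambda$ and $C_\lambda=(1+\epsilon)/(1-\epsilon)$. For $\lambda>0$:*

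*(a) $|\varphi_\lambda(t)|^2\le P_\lambda(t^2):=1-\sigma^2t^2(1-\frac2{99}t^2)^2$ whenever $t^2\le24$;*

*(b) $|\varphi_\lambda(t)|^2\le C_\lambda\,\lambda/\sqrt{\lambda^2+t^2}$ for all $t$;*

*(c) if $\lambda\le3$, then $|\varphi_\lambda(t)|^{-4}\ge1+2\kappa^2(1-\frac29\lambda)t^2$ for all $t$.*

*Proof.* (a) We have $1-\cos x\ge\frac12x^2(1-x^2/24)^2$ for $x^2\le24$. Put $x=t\Delta$, apply Jensen's inequality to the law of $\Delta$ weighted by $\Delta^2$, and use Lemma 3.

(b) Polar coordinates give
$$\Lambda(s)^2=\frac{\pi}{4s}\big(1-Ee^{-s/\cos^2\vartheta}\big),$$
with $\vartheta$ uniform on $[0,\pi/4]$. At $s=\lambda$ the expectation equals $\epsilon(\lambda)$, and at $s=\lambda+it$ its modulus is at most $\epsilon(\lambda)$. This proves (b). It also shows that $\epsilon$ is decreasing and log-convex, and that $M$ has no zeros in $\operatorname{Re}s>0$.

(c) Let $R=\sqrt{1+2\sigma^2t^2}$. By (a), we have $|\varphi_\lambda|^{-4}\ge R^2$ as soon as
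$$(1-\tfrac2{99}t^2)^2R(R+1)\ge2.$$
The left side is log-concave in $t^2$ and equals $2$ at $t=0$. By (4), $2\sigma^2\ge0.086$ for $\lambda\le2.5$, and $2\sigma^2\ge0.072$ for $\lambda\le3$. In the first case the left side exceeds $2.02$ at $t^2=11$. In the second it exceeds $2.02$ at $t^2=6$. With Lemma 3, this proves (c) up to these values of $t^2$.

Let $\lambda\le2.5$ and $t^2\ge11$. Log-convexity and $\epsilon(2.5)<0.05006$ give $C_\lambda^{-1}\ge\tanh(\sqrt{0.35}\,\lambda)$. By (b) and $\tanh^2x\ge x^2/(1+x^2)$,
$$|\varphi_\lambda|^{-4}\ge1+\frac{0.35t^2-1}{1+0.35\lambda^2}\ge1+\frac{0.259\,t^2}{1+0.35\lambda^2}.$$
This suffices, since $2\kappa^2(1-\frac29\lambda)(1+0.35\lambda^2)\le0.253$.

Finally, let $2.5\le\lambda\le3$ and $t^2\ge6$, so that $u^2:=t^2/\lambda^2\ge2/3$. Then (b) gives $|\varphi_\lambda|^{-4}\ge0.818(1+u^2)\ge1+\frac8{15}u^2$. This suffices, since $2\kappa^2\lambda^2(1-\frac29\lambda)\le\frac8{15}$. ∎

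We now fix $z\ge z_*:=3.39/\sqrt{4.25}=1.64439\ldots$. Define $\tau\ge4.25$ and $r\ge1$ by
$$z\sqrt\tau=\tau-0.86,\qquad r=\tau/4.25.$$
Write $\zeta=1+iu$ and $w(u)=1/|\zeta|$. For $\theta>0$, Laplace inversion gives
$$P(S>z)=\frac1{2\pi}\int_{\mathbb R}e^{-z\theta\zeta}\,Ee^{\theta\zeta S}\,\frac{du}{\zeta}.\tag{5}$$
The integral converges absolutely by Lemma 4(b). We shall compare the quantities
$$J(m,\lambda)=\frac{e^{-z\kappa\lambda\sqrt m}}{2\pi}\int|M(\lambda\zeta)|^mw(u)\,du,\qquad J^\circ=\frac{e^{0.86-\tau/2}}{2\pi}B(\tau),$$
where
$$B(a)=\int e^{-au^2/2}w(u)\,du=e^{a/4}K_0(a/4)$$
and $K_0$ is the modified Bessel function. Both arise from (5) by taking the modulus of the integrand. The first corresponds to $m$ equal weights. The second corresponds to a standard normal variable and $\theta=\sqrt\tau$. By substitution, $\sqrt a\,B(a)$ is increasing.

**Lemma 5.** *We have $J^\circ\le e^{0.0013}\,\bar\Phi(z)$. Moreover, there is $p\in(0,7/16]$ such that $B(4.25x)\le B(4.25)\,x^{-p}$ for all $x>0$.*

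*Proof.* Let $E_\tau$ refer to the density proportional to $e^{-\tau u^2/2}w(u)$, and put $\mu_j=E_{4.25}u^{2j}$. Integrating the derivative of $u^{2j+1}\sqrt{1+u^2}\,e^{-4.25u^2/2}$ for $j=0,1$ gives
$$4.25\mu_2=1-2.25\mu_1,\qquad4.25\mu_3=3\mu_1-0.25\mu_2.$$
The density is a scale mixture of centered normal densities, so $\mu_2\ge3\mu_1^2$. It follows that $\mu_1\le0.2054$ and $\mu_3\le0.138$.

Formula (5) for a normal variable reads
$$\bar\Phi(z)=J^\circ E_\tau\cos\beta(u),\qquad\beta(u)=0.86u-\arctan u.$$
Checking critical points shows that $-0.0366\le\beta(u)\le0.094u^3$ for $u\ge0$. Since $E_\tau u^6\le\mu_3$,
$$E_\tau\cos\beta\ge1-\tfrac12(0.0366^2+0.094^2\cdot0.138)>e^{-0.0013}.$$

The function $v\mapsto\log B(e^v)$ is concave, by Prékopa's theorem applied after substituting $|u|=e^x$. Its tangent at $\log4.25$ gives the second claim, with $p=2.125\mu_1$. ∎

Next we define a curve $\mathcal C$ in the $(\lambda,m)$-plane. For $0<\lambda\le1.2$, put
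$$m=\frac{4.25(1+0.08\lambda)^2}{\kappa^2\lambda^2}.$$
On the successive intervals with endpoints $1.2,\ 1.5,\ 1.9,\ 2.5,\ 3.5,\ 4.5,\ 7,\ \infty$, put
$$m=30,\ 20,\ 14,\ 8,\ 6,\ 4,\ 2,$$
respectively. Fill the jumps with vertical segments. Along $\mathcal C$, the coordinate $m$ descends from $\infty$ to $2$.

**Lemma 6.** *For every $(\lambda,m)\in\mathcal C$,*
$$\log\frac{J(rm,\lambda)}{J^\circ}\le-0.0013\,rm\min\{1,\lambda^3/6.6\}.$$

*Proof. Step 1: removing the dependence on $z$.* Put
$$\rho=\kappa\lambda\sqrt{m/4.25},\qquad\bar\rho=\min(1,\rho),\qquad\tau'=4.25\bar\rho^2.$$
Suppose that $|\varphi_\lambda(t)|^2\le\Psi(t^2)$, and let
$$\psi(u)=-\frac m2\log\Psi(\lambda^2u^2),\qquad I=\int e^{-\psi}w\,du.$$
Suppose also that
$$\psi(u)\ \text{ and }\ \tau'u^2/2-\psi(u)\ \text{ are nondecreasing in }|u|.\tag{6}$$
We have
$$\frac1r\log\frac{\int e^{-r\psi}w\,du}{B(r\tau')}=\int_0^1E_{r,s}\big[\tau'u^2/2-\psi\big]\,ds,$$
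where $E_{r,s}$ refers to the density proportional to $e^{-r(s\psi+(1-s)\tau'u^2/2)}w$. By (6) and Chebyshev's association inequality, the right side is nonincreasing in $r$. As $B(r\tau')\le B(\tau)/\bar\rho$, we get
$$\log\frac{J(rm,\lambda)}{J^\circ}\le r\Big[mk(\lambda)-4.25\rho+2.125+\log\frac I{B(\tau')}\Big]+\big\{0.86(\rho-1)-\log\bar\rho\big\}.$$
The term in braces is nonnegative, so we may multiply it by $r$. Hence
$$\log\frac{J(rm,\lambda)}{J^\circ}\le-rH,\qquad H:=3.39\rho-1.265-mk(\lambda)-\log\frac{I}{\bar\rho B(\tau')}.\tag{7}$$
The quantity $H$ does not depend on $z$.

*Step 2: the initial arc.* Here $\rho=1+0.08\lambda$. We use the majorant from Lemma 4(c). With $x=\rho^2(1-\frac29\lambda)\le1$, condition (6) holds and $I=E\,B(4.25x\xi)$, where $\xi$ is a gamma variable with mean one and shape $s=m/4$.

Since $E\log(x\xi)\le0$, the moment $E(x\xi)^{-p}$ increases with $p\ge0$. Lemma 5 therefore gives $I\le B(4.25)\,E(x\xi)^{-7/16}$. Inserting this and Lemma 3 into (7), we find that $-H$ is at most the sum of the four left sides below. For $\lambda\le1.2$ they satisfy
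$$\begin{aligned}
0.86(\rho-1)+2.125(\rho-1)^2-\tfrac78\log\rho&\le-0.0012\lambda+0.0164\lambda^2,\\
-4.25\rho^2\delta(\lambda)&\le-0.1349\lambda-0.0339\lambda^2,\\
-\tfrac7{16}\log(1-\tfrac29\lambda)&\le0.09723\lambda+0.0133\lambda^2,\\
\log E\xi^{-7/16}&\le0.0264\lambda^2.
\end{aligned}$$
The first three bounds follow by expansion. For the last, $(\Gamma'/\Gamma)(v)\ge\log(v-\frac12)$ gives
$$\log E\xi^{-p}\le\int_0^p\log\frac{s}{s-v-1/2}\,dv\le\frac{p(p+1)}{2(s-1)},\qquad p=\frac7{16},$$
and $s-1\ge11.95/\lambda^2$.

Summing, we obtain $H\ge0.03887\lambda-0.0222\lambda^2\ge0.0122\lambda$. This is enough, because $0.0013\,m\lambda^3/6.6\le0.0114\lambda$.

*Step 3: the corners of the staircase.* With $t_0^2$ as in the table below, take
$$\Psi(t^2)=\begin{cases}P_\lambda(t^2),&t^2\le t_0^2,\\[2pt] P_\lambda(t_0^2)\sqrt{(\lambda^2+t_0^2)/(\lambda^2+t^2)},&t^2>t_0^2.\end{cases}$$
In the last two rows, where $t_0=0$, take instead the bound of Lemma 4(b).

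In the first five rows $\Psi$ is a majorant by Lemma 4(a,b), since $C_\lambda\lambda/\sqrt{\lambda^2+t_0^2}\le P_\lambda(t_0^2)$. The two sides of this inequality are
$$(0.6570,\,0.6597),\ (0.7206,\,0.7213),\ (0.7489,\,0.7552),\ (0.8239,\,0.8261),\ (0.8969,\,0.8978).$$

Because $\sigma^2\le8/99$ in these rows, we have $0\le-P_\lambda'\le\sigma^2P_\lambda$ on $[0,t_0^2]$. So in all rows the derivative of $-\log\Psi$ lies between $0$ and $\max\{\sigma^2,1/(2\lambda^2+2t_0^2)\}$. This maximum is at most $\kappa^2$ and at most $4.25/(m\lambda^2)$, which gives (6).

At all corners $\tau'\ge3.84$. Hence $\bar\rho B(\tau')\ge\sqrt{3.84/4.25}\,B(3.84)>1.107$, and
$$H\ge z_*\kappa\lambda\sqrt m-1.265-mk(\lambda)-\log(I/1.107).$$
All the values of $m$ are even, so $I$ is an elementary integral. Its integrand is a polynomial times $w$ on the first piece, and a multiple of a power of $1+u^2$ on the second. Evaluation gives the following table.

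| $\lambda$ | $k(\lambda)$ | $\sigma^2$ | $t_0^2$ | $m$ | $I\le$ | $H\ge$ | needed |
|---|---|---|---|---|---|---|---|
| 1.2 | 0.05871 | 0.06595 | 7 | 30 | 1.329 | 0.013 | 0.0103 |
| 1.5 | 0.08955 | 0.06015 | 6 | 30; 20 | 1.148; 1.367 | 0.039; 0.021 | 0.0200; 0.0133 |
| 1.9 | 0.13901 | 0.05283 | 6 | 20; 14 | 1.192; 1.396 | 0.046; 0.042 | 0.0271; 0.0182 |
| 2.5 | 0.22873 | 0.04303 | 5 | 14; 8 | 1.222; 1.586 | 0.019; 0.012 | 0.0182; 0.0104 |
| 3.5 | 0.41132 | 0.03024 | 4 | 8; 6 | 1.433; 1.668 | 0.039; 0.060 | 0.0104; 0.0078 |
| 4.5 | 0.62447 | – | 0 | 6; 4 | 1.623; 2.044 | 0.009; 0.036 | 0.0078; 0.0052 |
| 7 | 1.23941 | – | 0 | 4; 2 | 2.003; 3.144 | 0.047; 0.065 | 0.0052; 0.0026 |

The last column is $0.0013\,m\lambda^3/6.6$, rounded up, at the first four corners, and $0.0013\,m$ at the others.

*Step 4: the segments.* The function $\log J(m,\lambda)$ is convex in $m$, by Hölder's inequality and concavity of $\sqrt m$. This covers the vertical segments.

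It is also convex in $\lambda$. Indeed, $2\pi J(m,\lambda)$ is the $L^1$ norm, on the line $\operatorname{Re}s=\lambda$, of the analytic function $M(s)^me^{-z\kappa\sqrt m\,s}/s$. On vertical strips this function is $O(|s|^{-1-m/2})$, so the three lines theorem for $L^1$ norms applies. Since $\lambda^3$ is convex, this covers the bounded horizontal segments.

For $m=2$ and $\lambda\ge7$, Lemma 4(b) gives
$$H=\big(z_*\kappa\sqrt2-\tfrac23\big)\lambda+\log\lambda-\log(1+\epsilon(\lambda))+\text{const}.$$
This is increasing, because $z_*\kappa\sqrt2>0.69$. ∎

**Lemma 7.** *If $z\ge z_*$ and $P(S>z)>\bar\Phi(z)$, then $\gamma\le0.0204$ and $\gamma z^3<6.6\kappa^3$.*

*Proof.* If $\nu<2r$, then $S\le\sqrt{5\nu}/2<\sqrt{2.5r}\le z$, contrary to the hypothesis. So $\nu\ge2r$.

For $\theta>0$ put $\lambda_j=\theta c_j/\kappa$, and choose $m_j$ with $(\lambda_j,m_j)\in\mathcal C$. As $\theta$ increases and the vertical segments are traversed, $\sum_j1/m_j$ takes every value in $(0,\nu/2]$. We fix a choice for which the sum equals $r$.

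The numbers $1/(rm_j)$ are then probability weights. By Jensen's inequality,
$$\theta=\Big(\sum_j\kappa^2\lambda_j^2\Big)^{1/2}\ge\sum_j\frac{\kappa\lambda_j\sqrt{rm_j}}{rm_j}.$$
Hence (5), Hölder's inequality and Lemmas 5 and 6 give
$$P(S>z)\le\prod_jJ(rm_j,\lambda_j)^{1/(rm_j)}\le\bar\Phi(z)\exp\Big(0.0013\Big[1-\sum_j\min\{1,\lambda_j^3/6.6\}\Big]\Big).$$
The hypothesis thus forces $\sum_j\lambda_j^3<6.6$, that is, $\gamma\theta^3<6.6\kappa^3$.

On $\mathcal C$ we have $4.25/m\le\kappa^2\lambda^2+0.008\lambda^3$. This is clear on the initial arc, and on the staircase it suffices to check the corners. Summing over $j$ gives $\tau\le\theta^2+0.053$. Since $z^2\le\tau-0.86$, we conclude that $\theta^2\ge\max(4.19,z^2)$. Both claims follow. ∎

*Proof of Theorem 2.* Suppose that $P(S>z)>\bar\Phi(z)$ for some $z\ge z_*$, and put $y^*=3\kappa\gamma^{-1/3}$. By Lemma 7, we have $\gamma\le0.0204$ and $y^*\ge\max(z,3.27)$. Applied at $y^*$, the same lemma shows that $P(S>y^*)\le\bar\Phi(y^*)$. We obtain a contradiction by proving that the density $f$ of $S$ satisfies
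$$\int_z^{y^*}(f-\phi)\,dy\le0.\tag{8}$$

Let $z_*\le y\le y^*$ and $\lambda_j=c_jy/\kappa$. Then $\lambda_j\le3$. Put
$$a_j=c_j^2(1-\tfrac29\lambda_j),\qquad a=\sum_ja_j,\qquad b=\sum_ja_j^2.$$
Inversion along $\operatorname{Re}s=y$, together with Lemmas 3 and 4(c), gives
$$f(y)\le\exp\Big(-\frac{y^2}2-\frac{2\gamma y^3}{63\kappa}\Big)\frac1{2\pi}\int\prod_j(1+2a_jt^2)^{-1/4}\,dt.$$
The function $x\mapsto\log(1+x)/x$ is convex, so the product is at most $(1+2bt^2/a)^{-s}$ with $s=a^2/(4b)$. Watson's (1959) inequality $\Gamma(s)/\Gamma(s-\frac12)\ge\sqrt{s-3/4}$ then bounds the integral by $\sqrt{2\pi/(a-3b/a)}$.

We have $\gamma y\le3\kappa\gamma^{2/3}\le0.0668$ and $\lambda_j(1-\frac29\lambda_j)^2\le\frac23$. Therefore
$$a=1-\frac{2\gamma y}{9\kappa}\ge0.9502,\qquad b\le\frac{2\kappa\gamma}{3y}.$$
In particular $s>1$, as the previous step requires. It follows that $a-3b/a\ge1-x$, where
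$$x=0.7454\,\gamma y+0.6276\,\gamma/y\le0.0576.$$
In this range $-\frac12\log(1-x)\le0.515x$. Consequently
$$f(y)\le\phi(y)\,e^{\gamma\ell(y)},\qquad\ell(y)=-0.1064y^3+0.384y+0.324/y.$$

On $[z_*,\infty)$ the function $\ell$ is decreasing, and $\ell(3.27)<0$. So (8) follows once we show that $\int_{z_*}^{3.27}(e^{\gamma\ell}-1)\phi\,dy\le0$. On this interval,
$$\int y^3\phi\ge0.4613,\qquad\int y\phi\le0.1014,\qquad\int\phi/y\le0.0248,\qquad\int y^6\phi\le7.$$
Thus $\int\ell\phi\le-0.002$. Also $|\ell|\le0.1064y^3$ and $\gamma\ell\le0.01$. Using $e^v\le1+v+0.51v^2$ for $v\le0.01$, we conclude that
$$\int_{z_*}^{3.27}(e^{\gamma\ell}-1)\phi\,dy\le\gamma\big(-0.002+0.51\cdot0.0204\cdot0.1064^2\cdot7\big)<0.\qquad∎$$

### 4.3 Proof of Theorem 3

*Part 1.* Let $t_n=n^{-1/52}$. For large $n$ we have $z_{0.95}-t_n\ge1.6444$. Theorem 1 and Markov's inequality, followed by Theorem 2, give
$$P(\mathcal I_n>z_{1-\alpha}\mid\mathcal G_n)\le P(S_c>z_{1-\alpha}-t_n\mid\mathcal G_n)+Ct_n\le\bar\Phi(z_{1-\alpha}-t_n)+Ct_n\le\alpha+Ct_n.$$

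*Part 2.* By (1) and (2), $W_n/n\to0$ in probability. At the same time, $\widehat T_n\to T(X,Y)>0$.

*Part 3.* We adapt the construction in Theorem 2 of HS. Let $e_1,e_2,\dots$ and $e_1',e_2',e_3'$ be jointly orthonormal, and set
$$X=3e'_J+\varepsilon A\,e_K.$$
Here $J$ is uniform on $\{1,2,3\}$, $\varepsilon$ is a fair sign, $A$ is uniform on $[1,2]$, and $P(K=k)$ is proportional to $(k-\frac12)^{-a}$ with $a>1$. These variables and $Y$ are independent, so Assumption 1 holds.

Call the observations with a common value of $J$ a *cluster*, and those with a common value of $(J,\varepsilon,K)$ a *ray*. Distances are at most $1$ within a ray. They lie in $[\sqrt2,4]$ between different rays of a cluster, and they exceed $4$ between clusters.

An observation that is not alone on its ray therefore has its nearest neighbor on that ray. Edges of this kind contribute at most $2$ to each in-degree. An observation that is alone on its ray points to the member of its cluster with the smallest $A$, unless the two share the value of $K$. There are at most two such exceptions in each cluster.

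So each cluster has one hub, whose in-degree is the number of singleton rays in the cluster up to $O(1)$. All other in-degrees are at most $4$. For sampling from probabilities asymptotic to a multiple of $k^{-a}$, the number of values seen exactly once is almost surely asymptotic to a positive multiple of $n^{1/a}$ (Karlin, 1967; Gnedin et al., 2007). By symmetry, the multiple is the same in the three clusters.

Take $a=3/2$. Then three of the weights in Theorem 1 tend to $1/\sqrt3$, and $\mathcal I_n$ converges in distribution to
$$(\eta_1+\eta_2+\eta_3)/\sqrt3\ \overset{d}{=}\ b\,(1-U_1^2-U_2^2-U_3^2),\qquad b=\sqrt{15}/2.$$
For $0\le z\le b$, the tail of this variable is the volume of an octant of a ball:
$$\pi_3(z)=\frac\pi6(1-z/b)^{3/2}.$$
The derivative of $\log(\pi_3/\bar\Phi)$ has the sign of $(b-z)\phi(z)/\bar\Phi(z)-3/2$. The function $(b-z)\phi/\bar\Phi$ is log-concave and exceeds $3/2$ at $0$. Hence $\pi_3/\bar\Phi$ first increases and then decreases. Finally,
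$$\pi_3(0)>\tfrac12,\qquad\pi_3(1.329)>0.09199>\bar\Phi(1.329).$$
So $\pi_3>\bar\Phi$ on $[0,1.329]$, which proves part 3. ∎

For the example announced after Corollary 1, omit the term $3e'_J$, and take $a=2$ and $e_k(u)=\sqrt2\sin((k-\frac12)\pi u)$. After rescaling, $X$ has the covariance of Brownian motion. The argument above shows that $L_n/\sqrt n$ has a positive finite limit and that $\sum_iL_{i,n}^2\le L_n^2+16n$. The condition of Corollary 1 therefore fails.

### 4.4 Proof of Theorem 4

Put $U_i=F(Y_i)$ and $\Delta_i=h(F_n(Y_i))-h(U_i)$. Since $\sum_i|L_{i,n}-1|\le2n$,
$$\Big|\frac1n\sum_i(L_{i,n}-1)\Delta_i\Big|\le2\|F_n-F\|_\infty\to0.$$
Given the covariates and the graph, $\frac1n\sum_i(L_{i,n}-1)h(U_i)$ has variance at most $D_n/n^2$, which tends to zero by (2). Its conditional mean is
$$\frac1n\sum_i\int\big(G_{X_{N(i)}}(t)-G_{X_i}(t)\big)(1-F(t))\,dF(t).$$
This tends to zero in $L^1$, by Assumption 1, the convergence $X_{N(1)}\to X_1$ and dominated convergence. Hence $\widehat T_n^\circ-\widehat T_n\to0$ in probability, which proves consistency.

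Now assume independence. Given $\mathcal G_n$, the $\Delta_i$ are exchangeable and $E\Delta_1^2\le C/n$. As $\sum_i(L_{i,n}-1)=0$, the conditional second moment of $\sum_i(L_{i,n}-1)\Delta_i$ is at most $CD_n/n$. Together with Lemma 1, (2) and (3), this yields
$$\frac n6\,\widehat T_n^\circ=\sum_ig(U_i,U_{N(i)})+o_P(\sqrt n).$$
The sum has conditional variance $(n+f_n)/90$. By Lemma 2 with $a_i=0$, and by (2), its conditional distance from the centered normal law with this variance is $o_P(\sqrt n)$. The theorem follows. ∎
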